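\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{asu}{Assumption}
\newcommand{\one}{{\bf 1}}
\newcommand{\E}{{\bf E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{The Memory Capacity of the Inhibitory Hourglass Model.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the limiting patterns, or traps, of an hourglass network of $N$
neurons with inhibitory connections. Cottrell and Turova constructed networks
with up to $2^{N/4}$ traps. We prove that the largest possible number of traps
is of order $2^N/\sqrt N$: the bound given by Sperner's theorem is attained up
to an absolute constant. Furthermore, with ten auxiliary neurons one can store
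the binary solutions of any linear equation with positive integer
coefficients, and no other pattern. The construction prescribes only the
expected values of the random parameters.
\end{abstract}

\section{Introduction}

{\bf Definition of the model.}
Let $\Lambda$ be a set of $N$ neurons. We are given independent random
variables $Y_i>0$ and $\theta_{ij}<0$, where $i,j\in\Lambda$, $i\ne j$. The
inhibitory hourglass model of Cottrell \cite{c} is the following Markov process
$X(t)$ in ${\bf R}_+^\Lambda$. All coordinates decrease at rate one until one of
them, say $X_i$, equals zero. Then neuron $i$ {\it fires}: $X_i$ is increased by
a new independent copy of $Y_i$, and each other $X_j$ by a new independent copy
of $|\theta_{ij}|$. Ties are resolved one firing at a time, in a fixed order.
The {\it mean matrix} $A$ has entries
\[
a_{ii}=\E Y_i,\qquad a_{ji}=\E|\theta_{ij}|\quad(j\ne i).
\]

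\begin{asu}\label{a1}
All $Y_i$ and $\theta_{ij}$ have finite variance, and each $Y_i$ has a positive
continuous density on $(0,\infty)$.
\end{asu}

We use the terminology of \cite{kmr,ct}. The {\it restriction} $X^S$ to a
non-empty set $S\subseteq\Lambda$ is obtained by deleting the other neurons. It
is {\it ergodic} if it is positive Harris recurrent and its law converges in
total variation to the invariant law from every initial state. In that case the
firing frequencies $\pi_i^S$, $i\in S$, exist almost surely and are constants.
Put
\begin{equation}\label{svf}
v_j^S=-1+\sum_{i\in S}a_{ji}\pi_i^S,\qquad j\in\Lambda .
\end{equation}
For $j\in S$ the law of large numbers gives $v_j^S=\lim X_j^S(t)/t=0$. The other
components form the {\it second vector field}. A non-empty set
$\Lambda\setminus S$ is a {\it trap} if $X^S$ is ergodic and $v_j^S>0$ for all
$j\notin S$.

\medskip\noindent
{\bf Biological interpretation.}
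The coordinate $X_i$ measures how strongly neuron $i$ is inhibited. A trap is a
group of neurons which the steady activity of the others can keep silent
forever. The traps are thus the patterns stored by the network, and their number
is its memory capacity.

\medskip\noindent
{\bf Plan of the paper.}
Section 2 contains the results, their relation to earlier work, and the upper
bound. In Section 3 we construct the network which gives the lower bound. In
Section 4 we find all its traps. Throughout, $|\cdot|$ is the $\ell^1$ norm,
$u^+=\max(u,0)$ and $u^-=\max(-u,0)$.

\section{Memory capacity.}
\subsection{Results.}

Let ${\cal T}(N)$ be the largest number of traps of an inhibitory network of $N$
neurons satisfying Assumption \ref{a1}.

\begin{theo}\label{T1}
For every $N\ge12$,
\[
2^{-10}\binom{N}{\lfloor N/2\rfloor}\le
\binom{N-10}{\lfloor N/2\rfloor-5}\le{\cal T}(N)\le
\binom{N}{\lfloor N/2\rfloor}.
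\]
In particular, ${\cal T}(N)$ is of order $2^N/\sqrt N$.
\end{theo}

The lower bound comes from a network whose patterns can be listed exactly. For
weights $w_1,\dots,w_n$ write $w(W)=\sum_{i\in W}w_i$.

\begin{theo}\label{T2}
Let $w_1,\dots,w_n$ and $k<w_1+\dots+w_n$ be positive integers, and let
$\Lambda=\{1,\dots,n\}\cup{\cal C}$, where ${\cal C}$ consists of ten further
neurons. There is a matrix $A$ with positive entries such that every network
with mean matrix $A$ satisfying Assumption \ref{a1} has exactly the traps
\[
\{1,\dots,n\}\setminus W,\qquad\mbox{where } W\subset\{1,\dots,n\},\quad w(W)=k .
\]
\end{theo}

\begin{cor}\label{C1}
Let $0<h<n$, and let ${\cal F}$ be the family of all $h$-element subsets of
$\{1,\dots,n\}$ whose indicator vectors solve a given system of linear equations
with integer coefficients. Then ${\cal F}$ is the set of traps of an inhibitory
network of $n+10$ neurons.
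\end{cor}

Theorem \ref{T2} is proved in Sections 3 and 4.

Traps were introduced by Karpelevich, Malyshev and Rybko \cite{kmr}, who
analysed networks with a self-adjoint mean matrix. Cottrell and Turova
\cite[Theorem 3]{ct} found all the traps of a symmetric network made of paired
blocks of size $s>1$. A trap takes one block from each pair, which gives
$2^{N/2s}\le2^{N/4}$ patterns (or $2^{N/2}$ in the trivial case $s=1$). These
families are of the kind covered by Corollary \ref{C1}. In the symmetric case
traps arise from the non-degenerate local minima of the quadratic form of $A$ on
the simplex. The best published lower bound known to us for the number of such
minima grows like $1.4933^N$, and is due to Bomze, Schachinger and Ullrich
\cite{bsu}. Theorem \ref{T1} reaches the base $2$, with the correct power of
$N$. Our matrices are not symmetric. We determine neither the capacity of
symmetric networks nor the best constant in Theorem \ref{T1}.

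The upper bound is the easy half. It rests on an antichain property familiar
from evolutionary games \cite{bc}, symmetric threshold-linear networks \cite{cm}
and Lotka--Volterra systems \cite{hp}.

For the lower bound we use the fluid limit method of Rybko and Stolyar \cite{rs}
and Dai \cite{d}; see Prasolov \cite{p} for an application to inhibitory
neurons. The usual fluid equations of our network have divergent solutions, and
we exclude them by an additional inequality which every fluid limit satisfies.
Bramson \cite{b} showed, for reflecting Brownian motion, that positive
recurrence is compatible with such solutions. Two parts of the construction also
have precedents. The clock is a rock--scissors--paper cycle, studied through the
usual Lyapunov function of best response dynamics \cite{gh}. The spiral is a
four-dimensional relative of the spiralling paths of Bernard and El Kharroubi
(see \cite{bdh}).

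\subsection{Proofs of Theorem \ref{T1} and Corollary \ref{C1}.}

\begin{lem}\label{Lesc}
Let $S\subsetneq S'$, let $X^S$ be ergodic, and let $v_j^S>0$ for
$j\in S'\setminus S$. Then $X^{S'}$ has an initial state from which, with
positive probability, the neurons of $S'\setminus S$ never fire and their
coordinates tend to infinity. In particular, $X^{S'}$ is not ergodic.
\end{lem}

\pf Run $X^S$, and let $J_j(t)$ be the sum of the impulses $|\theta_{ij}|$
addressed to $j\in S'\setminus S$ up to time $t$. Almost surely
$(J_j(t)-t)/t\to v_j^S>0$. So for large $L$, with positive probability,
$L+J_j(t)-t\ge1$ for all $t$ and all these $j$. Take $X_j(0)=L$. \qed

By Lemma \ref{Lesc} no trap contains another. Sperner's theorem says that such a
family of subsets of $\Lambda$ has at most $\binom N{\lfloor N/2\rfloor}$
members. For the lower bound apply Theorem \ref{T2} with $n=N-10$, $w_i=1$ and
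$k=\lfloor n/2\rfloor$. The first inequality of Theorem \ref{T1} holds because
the largest binomial coefficient at most doubles from one row to the next.

To prove Corollary \ref{C1}, pass to complements. Their indicator vectors
$\zeta$ are the binary solutions of $\sum_i\zeta_i=n-h$ and of some integer
equations $\sum_i b_{si}\zeta_i=c_s$, $1\le s\le m$. For a large integer $B$
this system is equivalent, on binary vectors, to $\sum_iw_i\zeta_i=k$ with
\[
w_i=B^{m+1}+\sum_sB^sb_{si},\qquad k=(n-h)B^{m+1}+\sum_sB^sc_s .
\]
These numbers satisfy the conditions of Theorem \ref{T2}. \qed

\section{A network with ten auxiliary neurons.}

The set ${\cal C}$ consists of three {\it clock} neurons, four {\it spiral}
neurons, two {\it relay} neurons $+$ and $-$, and a neuron $0$. Their roles are
as follows. The clock and the spiral produce a periodic signal, which gives each
neuron $i\in\{1,\dots,n\}$ its own time slot. In this slot the relay makes
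neuron $i$ fire fast or slowly, so as to bring a variable $\xi_i$ to zero. If
neuron $i$ is deleted, or if $\xi_i$ exceeds a level $\xi_0$, neuron $0$ fires
instead. The level $\xi_0$ rises when the total activity is too low. The
amplitude of the clock grows until it dominates these variables, and it decays
once they have vanished.

\subsection{A periodic signal.}

Clock indices are taken modulo $3$, spiral indices modulo $4$, and the
{\it phase} $\phi$ modulo $3$. For $0\le u\le1$ put
\[
\bar x(u)=(0,1-u,u),\quad \bar x(1+u)=(u,0,1-u),\quad \bar x(2+u)=(1-u,u,0).
\]
Thus $\bar x=(\bar x_0,\bar x_1,\bar x_2)$ runs round a triangle, and
$\bar x_a=0$ on $[a,a+1]$. Let $e=(e_0,\dots,e_3)=\frac18(1,3,3,1)$. Consider
Lipschitz functions $y(\phi)$ which satisfy, almost everywhere,
\begin{equation}\label{sp}
y_a'=-1+(1+e_a)p+q_a+\tfrac98q_{a+1}+\tfrac54q_{a+2},
\qquad y_a,q_a\ge0,\quad y_aq_a=0,
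\end{equation}
with a given input $p\ge0$. If $y\ne0$ and $q\neq0$, there is an $a$ with
$q_a>0=q_{a-1}$. Then $y_a'=0$ gives $|q|\le1-p$. Summing (\ref{sp}) over $a$ we
obtain
\begin{equation}\label{spl}
|y|'\le-4+5p+\tfrac{27}8(1-p)^+\qquad\mbox{a.e. on }\{y\ne0\}.
\end{equation}
For $p\le1$ the right side equals $\frac{13}8p-\frac58$.

\begin{lem}\label{Lsp}
Let $p$ be the $3$-periodic indicator of $[2,3]$. Then (\ref{sp}) has exactly
one bounded solution $\bar y$ on ${\bf R}$. It is $3$-periodic, and
\[
\bar y(\phi)=e-\phi\one\ \mbox{ on }[0,\tfrac18],\qquad
\bar y=0\ \mbox{ on }[\tfrac{37}{40},2],\qquad
\bar y(2+u)=ue\ \mbox{ for }0\le u\le1 .
\]
The interval $[\frac18,\frac{37}{40})$ splits into consecutive intervals of
lengths
\[
d_j=\tfrac14\left(2\cdot2^{-j}-(-4)^{-j}\right),\qquad j=0,1,\dots
\]
On the $j$th of them $(\bar y_j,\bar y_{j+1},\bar y_{j+2},\bar y_{j+3})$ starts
at $(0,d_j,d_{j-1}/8,0)$ and has velocity $(0,-1,\frac14,\frac18)$. Here
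$d_{-1}=2$.
\end{lem}

\pf By (\ref{spl}), $|y(3m+2)|\le(|y(3m-1)|-\frac14)^+$ for all integers $m$. A
bounded solution therefore vanishes at all the points $3m-1$. On $(-1,0)$ all
$y_a'$ are positive, so $q=0$ there. This remains true until $\phi=\frac18$,
when $y=(0,\frac14,\frac14,0)$.

On $[\frac18,2]$ all coordinates decrease whenever $q=0$. Hence $\min_ay_a=0$
and $q\ne0$ a.e. on this interval. Suppose that $y_{j-1}=y_j=0$ at some moment
and that the other two coordinates are positive. Just after this moment
$(y_{j-1}-y_j)'=q_{j-1}+q_j/8>0$. So only $y_j$ stays at zero, $q_j=1$, and the
velocity is as stated until $y_{j+1}$ reaches zero. The durations satisfy
$d_{j+1}=d_j/4+d_{j-1}/8$, with $d_{-1}=2$ and $d_0=\frac14$. This gives the
formula for $d_j$, and $\sum_{j\ge0}d_j=\frac45$. Thus $y(\frac{37}{40})=0$, and
by (\ref{spl}) the solution stays at zero until $\phi=2$, with all
$q_a=\frac8{27}$. The function so obtained is indeed a solution. \qed

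Let $I_j$, $j\ge0$, be the closed interval number $4j$ in Lemma \ref{Lsp}. The
intervals $I_1,\dots,I_n$ are the time slots. Define the linear forms
\begin{align*}
L_1&=\tfrac43(y_1+2y_2+4y_3),\qquad L_2=\tfrac43(-y_1+4y_2-16y_3),\\
G_0&=64(y_1+y_2+y_3-3y_0)-37x_1+3x_2,\\
G_i&=4\left(x_1+x_2-2\cdot16^iL_1+16^{2i}L_2\right)+C_0y_0,\qquad1\le i\le n,
\end{align*}
and put $g_i(\phi)=G_i(\bar x(\phi),\bar y(\phi))$.

\begin{lem}\label{Lg}
If $C_0$ is large enough, then for $1\le i\le n$ and $0\le u\le1$
\begin{gather}
g_0=g_i=0\ \mbox{ on }I_i,\qquad g_i>g_0^+\ \mbox{ outside }I_i\cup\{2\},
\label{g1}\\
g_0(2-u)=3u,\quad g_i(2-u)=4u,\quad g_0(2+u)=-5u,\quad g_i(2+u)\ge10u .
\label{g2}
\end{gather}
\end{lem}

\pf Substitution gives (\ref{g2}); the last inequality uses
$\bar y_0(2+u)=u/8$. It remains to check (\ref{g1}) on $[0,1]$. We have
$g_0=40\phi-5\le0$ on $[0,\frac18]$. On $[\frac18,\frac{37}{40}]$ we have
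$64|\bar y|=37-40\phi$, so that $g_0=-256\bar y_0\le0$. On $[\frac{37}{40},1]$
we have $g_0=40\phi-37\le3$ and $g_i=4$.

Put $s=16^{-j}$. On $I_j$ the vector $\bar y$ starts at
$(0,\frac14(2s-s^2),\frac18(s+s^2),0)$, and $L_1,L_2$ vanish on its velocity.
Hence $L_1=s$ and $L_2=s^2$ there, and
\[
g_i=4(1-16^{i-j})^2\quad\mbox{on }I_j .
\]
The zero set of $\bar y_0$ in $[0,1]$ is the union of the $I_j$ and
$[\frac{37}{40},1]$. The Lipschitz function $g_i-C_0\bar y_0$ does not depend on
$C_0$. It vanishes on $I_i$, and it exceeds $3$ on the rest of this zero set,
which is compact. Moreover $\bar y_0$ grows linearly on both sides of $I_i$. So
for large $C_0$ we have $g_i>0$ on $[0,1]\setminus I_i$. \qed

\subsection{The model.}

Fix such a $C_0$. Write $\av f=\frac13\int_0^3f(\phi)\,d\phi$, and let $m$ be
the corresponding probability measure on the phases. Put
\[
\ell_i=m(I_i),\qquad \ell=\min_{1\le i\le n}\ell_i,\qquad
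\mu=m\{g_0\ge0\},\qquad \beta=8(n+k)/\ell,
\]
and for $W\subseteq\{1,\dots,n\}$ put
\[
W_0=W\cup\{0\},\qquad \mu_W=\mu-\sum_{i\in W}\ell_i+\ell/2 .
\]
Since $\sum_{i=1}^n\ell_i\le\mu\le\frac23$ and $\ell<\frac16$, we have
$0<\mu_W<\frac34$. By (\ref{g1}) we can fix $\varepsilon\in(0,1)$ so small that
the set
\[
E=\{0<|g_0|\le\varepsilon\}\cup
\bigcup_{i=1}^n\{\phi\notin I_i:\ g_i\le g_0^++2\varepsilon\}
\]
satisfies
\begin{equation}\label{E}
(\tfrac14+\beta)\,m(E)\le\tfrac14,\qquad m(E)\le\ell/8 .
\end{equation}
Let $\delta=\varepsilon/20$ and $(\chi_0,\chi_1,\chi_2)=(0,1,-1)$. Two large
parameters remain: $K$, which is fixed in Lemma \ref{Lst}, and then $\omega$.
In estimates involving $\omega$, the constants in $O(\cdot)$ may depend on $K$
but not on $\omega$.

We first write down a linear system whose coefficients have both signs. Each
neuron has a coordinate and a firing rate, named as follows.
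\[
\begin{array}{l|ccccc}
\mbox{neuron}&\mbox{clock}&\mbox{spiral}&+&-&i=0,\dots,n\\ \hline
\mbox{coordinate}&x_a&y_a&z_+&z_-&Z_i\\
\mbox{rate}&p_a&q_a&r&r'&f_i
\end{array}
\]
Let $Z$ be the vector of all the coordinates and $\pi$ the vector of all the
rates. Define linear functions $Q$ and $\xi_i$ of $Z$ by
\begin{equation}\label{cv}
z_-=z_++Q,\qquad Z_i=\xi_i+G_i(x,y)-Q,\quad 0\le i\le n.
\end{equation}
The system is
\begin{align}
\dot x_a&=\omega(-1+p_a+2p_{a+1})-\tfrac12K(1-\delta)p_a+K\chi_ar,\label{ex}\\
\dot y_a&=\omega\left(-1+(1+e_a)p_2+q_a+\tfrac98q_{a+1}+\tfrac54q_{a+2}\right),
\label{ey}\\
\dot z_+&=\omega^3(-1+r+r'),\label{ez}\\
\dot Q&=\omega^2\Big(\tfrac14+\beta r-\sum_{i=0}^nf_i\Big),\label{eQ}\\
\dot\xi_i&=1-f_i,\qquad1\le i\le n,\label{exi}\\
\dot\xi_0&=r-\mu-\ell/2+5k-\sum_{i=1}^n(5w_i-\ell_i)f_i .\label{ex0}
\end{align}
Through (\ref{cv}) it takes the form $\dot Z=-b+H\pi$, which defines a vector
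$b$ and a matrix $H$.

\begin{lem}\label{Lr}
There is a constant $C_1$ such that for all large $\omega$ the following holds.
All $b_j$ are positive. If $\pi\ge0$, $\pi\ne0$, $\sigma\in{\bf R}$, and
$(H\pi)_j=\sigma b_j$ whenever $\pi_j>0$, then $|\pi|\le C_1\sigma$.
\end{lem}

\pf Divide the rows of $z_\pm$, $x_a$, $y_a$ and $Z_i$ by $\omega^3$, $\omega$,
$\omega$ and $\omega^2$, respectively. As $\omega\to\infty$, the entries of $b$
tend to $1,1,1,\frac14$, and those of $H\pi$ tend to
\[
r+r',\qquad p_a+2p_{a+1},\qquad
(1+e_a)p_2+q_a+\tfrac98q_{a+1}+\tfrac54q_{a+2},\qquad \sum_if_i-\beta r .
\]
If no $C_1$ existed, compactness would give a $\pi\ge0$ with $|\pi|=1$ for which
the $j$th limiting expression is non-positive whenever $\pi_j>0$. The four
expressions then give in turn $r=r'=0$, $p=0$, $q=0$ and $f=0$, a
contradiction. \qed

The mean matrix in Theorem \ref{T2} is
\begin{equation}\label{A}
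a_{ji}=c+H_{ji}/b_j,
\end{equation}
where $c>0$ is chosen after $\omega$ so that all the entries are positive. We
identify a state $X$ of the network with the vector $Z$ given by $Z_j=b_jX_j$.

\subsection{Fluid paths.}

Define the {\it amplitude} of the clock by
\[
\rho=\max_a\rho_a,\qquad\rho_a=x_0+x_1+x_2-3x_a .
\]
Note that $\rho=|x|$ when $\min_ax_a=0$. Let $S$ contain the clock neurons. A
{\it fluid path} on $S$ is a pair of Lipschitz functions
$\bar X,\Pi:[0,\infty)\to{\bf R}_+^S$, with $\Pi$ non-decreasing and $\Pi(0)=0$,
such that for $j\in S$
\begin{equation}\label{fl}
\bar X_j(t)=\bar X_j(0)-t+\sum_{i\in S}a_{ji}\Pi_i(t),\qquad
\bar X_j\dot\Pi_j=0\ \mbox{ a.e.},
\end{equation}
and such that
\begin{equation}\label{J}
\rho-K(1-\delta)\sum_{j\ {\rm in\ the\ clock}}\Pi_j+3K\Pi_+
\quad\mbox{is non-decreasing.}
\end{equation}
We set $\Pi_j=0$ for $j\notin S$. Condition (\ref{J}) is the additional
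inequality mentioned in Section 2. Let $\nu_i(t)$ be the number of firings of
neuron $i$ up to time $t$.

\begin{lem}\label{Lfl}
Fix the network and $T,\eta>0$. There is a constant $C$ with the following
property. For every $L\ge1$, and every initial state of $X^S$ whose clock
coordinates are at most $TL$, with probability at least $1-C/L$ the pair
$L^{-1}(X^S(Lt),\nu(Lt))$ is within $\eta$ of some fluid path, uniformly for
$t\in[0,T]$.
\end{lem}

\pf The three clock entries of $b$ are equal, so $\rho$ is constant between
firings. At each firing choose an index $a$ which minimizes $x_a$ just before
the jump. If a clock neuron fires, its coordinate is zero, and we choose its
index. The increment of $\rho$ is at least that of $\rho_a$. By (\ref{ex}) and
(\ref{A}), the conditional mean of the latter equals $K(1-\delta)$ if a clock
neuron fires, $-3K\chi_a\ge-3K$ if neuron $+$ fires, and $0$ otherwise. The
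constant $c$ cancels because the coefficients of $\rho_a$ sum to zero.

Consider the sum of the centred increments of the chosen $\rho_a$, and also the
centred sums of the copies of each $Y_i$ and each $\theta_{ij}$ used so far.
These are martingales indexed by the firings, and their increments have bounded
variance. The pair $(X^S,\nu)$ satisfies (\ref{J}) and the first equation of
(\ref{fl}) up to these martingales, and $\nu_j$ grows only when $X_j=0$.

Successive firings of $i$ are separated by at least a copy of $Y_i$. So the
number of firings before time $TL$, which is a stopping time, has mean at most a
constant times $L$, uniformly in the initial state. By Doob's inequality, for
any $\eta'>0$ all the martingales stay below $\eta'L$ in absolute value up to
time $TL$, with probability at least $1-C(\eta')/L$.

This event implies the asserted approximation if $\eta'$ is small and $L$ is
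large. Otherwise, take counterexamples with $\eta'\to0$ and $L\to\infty$. A
coordinate starting above $(T+1)L$ does not reach zero, so we may lower its
initial value to $(T+1)L$. We also have
$a_{ii}(\nu_i(t)-\nu_i(s)-1)\le t-s+2\eta'L$ for $s\le t\le TL$. Thus a
subsequence of the rescaled pairs converges uniformly to a Lipschitz pair
satisfying (\ref{fl}) and (\ref{J}) on $[0,T]$.

This pair extends to a fluid path. Indeed, the same limiting argument, applied
on the events of high probability above, produces such a pair from any initial
state, and these can be concatenated. We have a contradiction. Bounded values of
$L$ are covered by increasing $C$. \qed

For a fluid path put $\tau(t)=t-c|\Pi(t)|$. Then
$\dot Z=-b\dot\tau+H\dot\Pi$ on $S$. Since $\dot Z_j=0$ a.e. on $\{Z_j=0\}$,
Lemma \ref{Lr} gives $|\dot\Pi|\le C_1\dot\tau$, and hence
\begin{equation}\label{tc}
(1+cC_1)^{-1}\le\dot\tau\le1 .
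\end{equation}
A fluid path parametrized by $\tau$ will simply be called a {\it path}, and its
time will again be denoted by $t$. A path solves $\dot Z=-b+H\pi$ on $S$. Its
rates are non-negative and bounded by $C_1$. They vanish outside $S$ and satisfy
$\pi_jZ_j=0$. Condition (\ref{J}) becomes
\begin{equation}\label{J2}
\dot\rho\ge K(1-\delta)(p_0+p_1+p_2)-3Kr .
\end{equation}
Statements about rates and derivatives are meant almost everywhere. We often use
that a Lipschitz function has zero derivative a.e. on its zero set.

\section{Description of patterns.}
\subsection{The fast variables.}

\begin{lem}\label{Lf}
Let $\omega$ be large, and consider a path on $S$.

{\rm (i)} Let $|x(0)|\le3$. Then $\dot\rho=O(1)$. After a time $O(1/\omega)$ we
have $\min_ax_a=0$ and $p_0+p_1+p_2=1+O(1/\omega)$. From then on, whenever
$\rho>0$, write $x=\rho\,\bar x(\phi)$. At almost all such times
$\phi\in(a,a+1)$ for some $a$, and
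\begin{equation}\label{ph}
\dot\phi=\frac{\omega+O(1)}\rho,\qquad
\dot\rho=K(1-\delta)-3K\chi_ar+O(1/\omega).
\end{equation}

{\rm (ii)} Let $S=W\cup{\cal C}$ and $|Z(0)|\le1$. After a time $O(1/\omega)$,
\begin{gather}
|y|\le2\rho,\qquad\min(z_+,z_-)=0,\qquad
Q=\min_{i\in W_0}\big(\xi_i+G_i(x,y)\big),\label{f1}\\
\sum_{i\in W_0}f_i=\tfrac14+\beta r+O(1/\omega).\label{f2}
\end{gather}
Moreover $0\le r\le1$, with $r=1$ if $Q>0$ and $r=0$ if $Q<0$.
\end{lem}

\pf (i) When all $x_a$ are positive we have $p=0$ and $\dot x_a=-\omega+O(1)$.
So $\dot\rho=O(1)$ there, and $\min x_a$ reaches zero in time $O(1/\omega)$ and
stays there. If $x=0$, summing (\ref{ex}) gives $\sum p_a=1+O(1/\omega)$.

The times at which $x_a=x_{a+1}=0<x_{a+2}$ form a null set, since
$\dot x_{a+1}=0$ gives $p_{a+1}=1+O(1/\omega)$ and then $\dot x_a>0$. If only
$x_a$ vanishes, then $p_a=1+O(1/\omega)$, the other two clock rates are zero,
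$\rho=\rho_a$ and $\phi=a+x_{a-1}/\rho$. Now (\ref{ph}) follows from (\ref{ex}).

(ii) When $z_+$ and $z_-$ are both positive, they decrease at rate
$\omega^3+O(\omega^2)$. When all $Z_i$, $i\in W_0$, are positive, they decrease
at rate at least $\omega^2/4-O(\omega)$. So both minima reach zero in time
$O(1/\omega)$ and stay there. With (\ref{cv}) and (\ref{ez}) this proves the
formula for $Q$ and the statements about $r$. At almost every later time some
$\dot Z_i$ vanishes. Hence $\dot Q=O(\omega)$, which is (\ref{f2}).

Finally, let $\lambda=(x_2-2x_0+4x_1)/9$. By (\ref{ex}),
$\dot\lambda=\omega(p_2-\frac13)+O(1)$. Once $\min x_a=0$ we also have
$\frac{13}8|\lambda|\le\rho$. Put $F=|y|-\frac{13}8\lambda-\rho$. If $F>0$ then
$y\ne0$, and (\ref{spl}) gives
\[
\dot F\le\omega\left(\tfrac{13}{24}-\tfrac58\right)+O(1)=-\omega/12+O(1).
\]
Since $x$ and $y$ move at speed $O(\omega)$, the function $F$ is bounded at times
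$O(1/\omega)$. So after a time $O(1/\omega)$ we have $F\le0$, and therefore
$|y|\le2\rho$. \qed

\subsection{The averaged system.}

In this subsection $S=W\cup{\cal C}$ and $w(W)=k$. Put
\[
\xi=(\xi_i,\ i\in W_0),\qquad \Sigma=\sum_{i\in W}(5w_i-\ell_i)\xi_i .
\]
All the coefficients of $\Sigma$ are at least $4$.

\begin{lem}\label{Lav}
Take a sequence of paths on $S$ with $|Z(0)|\le1$ and $\omega\to\infty$. Along a
subsequence, $(\xi,\rho)$ converges locally uniformly to a Lipschitz limit with
the following property. For almost every $t$ there are measurable functions
$r(\phi)\in[0,1]$ and $f_i(\phi)\ge0$, $i\in W_0$, such that, with
\[
M(\phi)=\min_{i\in W_0}\big(\xi_i+\rho g_i(\phi)\big),
\]
the following conditions hold.
\begin{itemize}
\item[\rm(A1)] $\sum_if_i=\frac14+\beta r$, and $f_i=0$ where
$\xi_i+\rho g_i>M$. Also $r=1$ where $M>0$, and $r=0$ where $M<0$.
\item[\rm(A2)] $\dot\xi_i=1-\av{f_i}$ for $i\in W$, and
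$\dot\xi_0=\av r-\mu_W+\dot\Sigma$.
\item[\rm(A3)] If $\rho>0$, then $\dot\rho=K(1-\delta-D)$, where
$D=\int_1^2r\,d\phi-\int_2^3r\,d\phi$.
\item[\rm(A4)] If $\rho=0$, then $\av r\ge\frac14$.
\end{itemize}
\end{lem}

\pf Mark the paths by a superscript $\omega$. The functions
$(\xi^\omega,\rho^\omega)$ are uniformly Lipschitz and have bounded initial
values, so we may assume that they converge. Let $U=\{t>0:\rho(t)>0\}$. By
(\ref{ph}), on a compact subinterval of $U$ one revolution of the phase takes
time $O(1/\omega)$, and during it the speed is constant up to a factor $1+o(1)$.
Hence the image of $dt$ under $t\mapsto(t,\phi^\omega(t))$ converges, locally on
$U$, to $dt\,m(d\phi)$.

Next we claim that, uniformly on compact subsets of $U$,
\begin{equation}\label{yc}
y^\omega(t)-\rho(t)\,\bar y(\phi^\omega(t))\to0 .
\end{equation}
Let $t_\omega\to t\in U$ and $\phi^\omega(t_\omega)\to\phi_0$. The functions
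$s\mapsto y^\omega(t_\omega+\rho(t)s/\omega)/\rho(t)$ are uniformly Lipschitz,
and their rates are bounded. By Lemma \ref{Lf} and (\ref{ey}), every limit has
norm at most $2$ and solves (\ref{sp}) on the whole line, with $p$ the indicator
of $\phi_0+s\in[2,3]$. By Lemma \ref{Lsp} the limit is $\bar y(\phi_0+s)$. This
proves (\ref{yc}).

Along a subsequence, the images of $r^\omega dt$ and $f_i^\omega dt$ under the
same maps converge to measures with bounded densities $r(t,\phi)$ and
$f_i(t,\phi)$ with respect to $dt\,m(d\phi)$. The sets in (A1) are open in
$(t,\phi)$. So (A1) follows from (\ref{yc}), Lemma \ref{Lf}(ii) and the relation
$f_i^\omega Z_i^\omega=0$. Integrating (\ref{exi}), (\ref{ex0}) and (\ref{ph})
and passing to the limit gives (A2) and (A3) on $U$.

Outside $U$, take for $r$ and $f_i$ the weak-$*$ limits of the rates, regarded
as constant in $\phi$. There $x^\omega,y^\omega\to0$ for $t>0$ by Lemma
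\ref{Lf}, so (A1) and (A2) hold again. Inequality (\ref{J2}) passes to the
limit, and $\dot\rho=0$ a.e. outside $U$. Hence
$r\ge(1-\delta)/3\ge\frac14$ there. \qed

\begin{lem}\label{Lst}
If $K$ is large enough, there is a $T>0$ such that every limit in Lemma
\ref{Lav} satisfies $\xi(T)=0$ and $\rho(T)=0$.
\end{lem}

\pf Put $\psi=\max\big(|\xi_0|,\max_{i\in W}\xi_i^-\big)$ and
\begin{gather*}
\Phi_1=\sum_{i\in W}\xi_i^-,\qquad\Phi_2=\xi_0^-,\qquad
\Phi_3=(\Sigma-\xi_0)^+,\\
\Phi_4=\Sigma^+,\qquad\Phi_5=\xi_0^+,\qquad\Phi_6=(\psi-\varepsilon\rho)^+ .
\end{gather*}
The functions $\Phi_1,\dots,\Phi_5$ all vanish if and only if $\xi=0$. By (A1)
and (A2), they and $\psi$ have, as functions of time, a common Lipschitz
constant $C_2\ge1$ which does not depend on $K$. We distinguish three cases. In
the first two we show that
\begin{equation}\label{cl}
\mbox{the first non-zero one of }\Phi_1,\dots,\Phi_5,\mbox{ if any, has
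derivative at most }-\ell/4 .
\end{equation}

\medskip
{\bf Case 1:} $\rho>0$ and $\psi\le\varepsilon\rho$. For $i\in W$ and
$\phi\notin E\cup I_i$ we have
\[
\xi_i+\rho g_i>\varepsilon\rho+\rho g_0^+\ge\xi_0+\rho g_0 .
\]
So on $I_i\setminus E$, $i\in W$, only the indices $0$ and $i$ can attain the
minimum $M$, and $M=\min(\xi_0,\xi_i)$. At all other phases outside $E$ only the
index $0$ attains it. By (A1) and (\ref{E}) it follows that
\begin{equation}\label{up}
\dot\xi_i\ge\tfrac12\qquad\mbox{if $i\in W$ and either $\xi_i<0$ or
$\xi_i>\xi_0$.}
\end{equation}
If $\xi_0>0$, then $r$ is the indicator of $\{g_0\ge0\}$ outside
$E\cup\bigcup_{i\in W}I_i$. Hence by (A2) and (\ref{E}),
\begin{equation}\label{off}
\Big|\,\dot\xi_0-\dot\Sigma+\frac\ell2-
\sum_{i\in W}\int_{I_i\setminus E}r\,dm\,\Big|\le\frac\ell8
\qquad\mbox{if }\xi_0>0 .
\end{equation}

If $\Phi_1>0$, then $\dot\Phi_1\le-\frac12$ by (\ref{up}). Assume now that
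$\xi_i\ge0$ for all $i\in W$. If $\xi_0<0$, then (\ref{up}) gives
$\dot\Sigma\ge2$, so $\dot\xi_0\ge1$ and $\dot\Phi_2\le-1$. If $\xi_0=0<\Sigma$,
then each $\xi_i$ is either zero, with zero derivative, or satisfies (\ref{up}).
Again $\dot\xi_0\ge1$, so these times form a null set. It remains to consider
$\xi_0>0$.

If $\Phi_3>0$, then $\xi_i>0$ for some $i\in W$, and $r=1$ on $I_i\setminus E$.
The sum in (\ref{off}) is at least $7\ell/8$, so $\dot\Phi_3\le-\ell/4$.

If $\Phi_3=0<\Phi_4$, then every positive $\xi_i$, $i\in W$, satisfies
$\xi_i<\Sigma\le\xi_0$. For such $i$ we have $\av{f_i}\ge7\beta\ell/8\ge2$.
Hence $\dot\Phi_4\le-4$.

If $\Phi_4=0$, then $\xi_i=0$ and $\av{f_i}=1$ for all $i\in W$. On
$I_i\setminus E$ only the index $i$ attains the minimum, so $\beta r\le f_i$
there. The sum in (\ref{off}) is at most $n/\beta\le\ell/8$. Since
$\dot\Sigma=0$, we get $\dot\Phi_5\le-\ell/4$.

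This proves (\ref{cl}). Also $\dot\Phi_6=0$ in this case.

\medskip
{\bf Case 2:} $\rho=0$. Now $M=\min_{i\in W_0}\xi_i$, and $M\ge0$ by (A1) and
(A4).

Suppose first that $M=0$. For $i\in W$, either $\xi_i>0$ and $f_i=0$, or
$\xi_i=0$ and $\av{f_i}=1$. If $\xi_0>0$, then $f_0=0$ and $\beta\av r\le n$,
which contradicts (A4). If $\xi_0=0<\Sigma$, then $\dot\Sigma\ge4$ and
$\dot\xi_0>0$, which happens only on a null set. Hence $\xi=0$.

Suppose next that $M>0$. Then $r=1$, $\Phi_1=\Phi_2=0$ and $\Sigma>0$. If
$\Phi_3>0$, then $\dot\Phi_3=\mu_W-1\le-\frac14$. If $\Phi_3=0$, then
$\xi_0>\xi_i$ for all $i\in W$. So $f_0=0$, and $\dot\Phi_4\le5k-4\beta\le-1$.

This proves (\ref{cl}). Also $\dot\rho=0$, so $\dot\Phi_6\le C_2$.

\medskip
{\bf Case 3:} $\psi>\varepsilon\rho>0$. We use (\ref{g2}). If
$\xi_i<-\varepsilon\rho$ for some $i\in W_0$, then $M<0$ on
$(2-\varepsilon/4,2)$. Otherwise $\xi_0>\varepsilon\rho$, and $M>0$ on
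$(2+\varepsilon/10,2+\varepsilon/5)$. In both situations
$D\le1-\varepsilon/10=1-2\delta$. By (A3) we get $\dot\rho\ge K\delta$, so
\[
\dot\Phi_6\le C_2-\varepsilon\delta K .
\]

Now put $\gamma=\ell/(16C_2)$ and $\Phi=\sum_{j=1}^6\gamma^j\Phi_j$. In Cases 1
and 2, if $\xi\ne0$ and $j$ is the index in (\ref{cl}), then
\[
\dot\Phi\le-\gamma^j\ell/4+2C_2\gamma^{j+1}\le-\gamma^5\ell/8 .
\]
In Case 3 we have $\dot\Phi\le C_2-\gamma^6\varepsilon\delta K$. Fix $K$ so that
this is at most $-1$, for each of the finitely many sets $W$. Then $\Phi$
decreases at a fixed positive rate while it is positive. So $\xi$ reaches zero
in bounded time and stays there.

After that, as long as $\rho>0$, (\ref{g2}) gives $M>0$ on $(1,2)$ and $M<0$ on
$(2,3)$. Thus $D=1$ and $\dot\rho=-K\delta$. So $\rho$ also reaches zero in
bounded time and stays there. \qed

By Lemma \ref{Lf} and (\ref{cv}), for large $\omega$ the norm $|Z(T)|$ is at most
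a constant times $|\xi(T)|+\rho(T)$. Lemmas \ref{Lav} and \ref{Lst} therefore
show that, for all large $\omega$, every path on $S$ with $|Z(0)|\le1$ has
$|Z(T)|\le\frac12$. The set of paths is invariant under time shifts and under
the scaling $Z(t)\mapsto Z(st)/s$. Iterating, we get $Z(2Ts)=0$ for every
positive $s\ge|Z(0)|$. That is,
\begin{equation}\label{dr}
Z(t)=0\qquad\mbox{for all }t\ge2T|Z(0)| .
\end{equation}

\subsection{Proof of Theorem \ref{T2}.}

We need one more lemma, to exclude unwanted traps.

\begin{lem}\label{Lno}
Let $\omega$ be large. If $S$ contains the clock neurons and neuron $+$, but not
neuron $-$, then $X^S$ is not ergodic.
\end{lem}

\pf Consider a path on $S$ with $\rho(0)\ge\frac12$ and $|x(0)|\le3$. Since
$r'=0$, (\ref{ez}) shows that $r=0$ until $z_+$ reaches zero and $r=1$
afterwards. By (\ref{ph}),
\[
\frac{d\log\rho}{d\phi}=\frac{K(1-\delta)-3K\chi_ar}\omega+O(\omega^{-2}).
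\]
As $\chi_0+\chi_1+\chi_2=0$, an advance $\Delta$ of the phase increases
$\log\rho$ by at least $K\Delta/(2\omega)-O(1/\omega)$. Hence
$\rho\ge\frac34\rho(0)$ at all times. Since $\dot\rho=O(1)$, (\ref{ph}) also
shows that the advance tends to infinity, uniformly over these paths. By
(\ref{tc}) there is thus a $T'\ge2$ such that all the corresponding fluid paths
have $\rho(T')\ge8\rho(0)$ and $\min_ax_a(T')=0$.

Apply Lemma \ref{Lfl} with a small $\eta$, starting $X^S$ from any state with
$\rho=L\ge1$ and $|x|\le2L$. With probability at least $1-C/L$ we have
$\rho\ge L/4$ on $[0,T'L]$, while $\rho\ge2L$ and $|x|\le2\rho$ at time $T'L$.
This step can be repeated by the Markov property, and the failure probabilities
sum to at most $2C/L$. So for large $L$ we have $\rho\to\infty$ with positive
probability. \qed

Fix $\omega$ so large that Lemmas \ref{Lr}, \ref{Lf} and \ref{Lno} apply, that
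(\ref{dr}) holds for every $W$ with $w(W)=k$, and that the $O(1/\omega)$ errors
in the sums of rates in Lemma \ref{Lf} are smaller than $\frac1{10}$. Then fix
$c$. None of these choices depends on the distributions of $Y_i$ and
$\theta_{ij}$.

\medskip
{\bf Sufficiency.} Let $w(W)=k$ and $S=W\cup{\cal C}$. We first prove that $X^S$
is ergodic. By (\ref{dr}) and (\ref{tc}) there is an integer $T_1$ such that
every fluid path with $|\bar X(0)|\le2$ vanishes at time $T_1$. For an initial
state $u$ put $L=\lceil|u|\rceil$. Comparison with renewal processes shows that
the second moment of $|X^S(T_1L)|$ is at most a constant times $L^2$. Lemma
\ref{Lfl} with $\eta=\frac14$ and the Cauchy--Schwarz inequality now give
\[
\E_u|X^S(T_1L)|\le|u|/2\qquad\mbox{for }|u|>L_0,
\]
for some integer $L_0$. Iterating, we see that the chain $X^S(0),X^S(1),\dots$
enters $B=\{|u|\le L_0\}$ in a mean time at most a constant times $|u|$. Since
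$\E_u|X^S(1)|$ is bounded on $B$, the mean return time to $B$ is bounded on $B$.

Choose an integer $h$ such that with positive probability the first copies of
all $|\theta_{ij}|$ are at most $h$, and let $t_0=L_0+Nh+1$. Suppose that this
happens, and that the first copies of all $Y_i$ exceed $t_0+1$. Starting from
$u\in B$, every neuron then fires once before $t_0$, and does not fire again by
time $t_0+1$. For $t\in\{t_0,t_0+1\}$ we get
\[
X^S_i(t)=u_i-t+Y_i+\sum_{j\in S\setminus\{i\}}|\theta_{ji}| .
\]
By Assumption \ref{a1}, at both times the law of $X^S(t)$ dominates a fixed
positive multiple of Lebesgue measure on a fixed distant cube, uniformly in
$u\in B$.

A Markov chain is aperiodic and positive Harris recurrent if it has a set $B$
which is reached almost surely from every state, has bounded mean return time,
and admits such a minorization at two consecutive times. It then converges in
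total variation from every state \cite[Chapters 10 and 13]{mt}. The invariant
law of our chain is unique, so it is invariant in continuous time, and the
distance to it is non-increasing in $t$. Thus $X^S$ is ergodic.

Let $\pi^S$ be the vector of frequencies, extended by zero, and put
$\sigma=1-c|\pi^S|$. By (\ref{svf}) and (\ref{A}),
\[
b_jv_j^S=(H\pi^S)_j-\sigma b_j,\qquad j\in\Lambda .
\]
This vanishes for $j\in S$, so $\pi^S\ne0$, and $\sigma>0$ by Lemma \ref{Lr}.
Insert the rates $\pi^S/\sigma$ in (\ref{ex})--(\ref{ex0}). They give
$\dot x=0$, $\dot y=0$ and $\dot Q=0$. For $j\notin S$, (\ref{cv}) and
(\ref{exi}) then give $\dot Z_j=\dot\xi_j=1$. Hence $v_j^S=\sigma/b_j>0$, and
$\{1,\dots,n\}\setminus W$ is a trap.

\medskip
{\bf Necessity.} Let $\Lambda\setminus S$ be any trap, and put
$W=S\cap\{1,\dots,n\}$. Apply Lemma \ref{Lesc} with $S'=\Lambda$. With positive
probability the rescaled process $L^{-1}(X(Lt),\nu(Lt))$ of the whole network
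converges, as $L\to\infty$, to $(tv^S,t\pi^S)$. By Lemma \ref{Lfl} this ray is a
limit of fluid paths, so it is itself a fluid path on $\Lambda$. The
corresponding path has constant rates, starts at zero, and its vanishing
coordinates are exactly those in $S$.

Apply Lemma \ref{Lf} to this path. On a ray the phase cannot move, so $\rho=0$,
and therefore $x=0$ and $y=0$. By (\ref{J2}) we have $r\ge\frac14$. Hence
$z_+=0$, and $S$ contains the clock, the spiral and neuron $+$. By Lemma
\ref{Lno} it also contains neuron $-$. So $Q=0$, and $Z_i=\xi_i$ for all $i$.

Now (\ref{exi}) gives $f_i=1$ for $i\in W$, while $f_i=0$ for the other $i\ge1$.
By (\ref{f2}), $\sum_{i=0}^nf_i\ge\beta/4>n$. Thus $f_0>0$ and $0\in S$, so that
$S=W\cup{\cal C}$. Finally, (\ref{ex0}) becomes
\[
0=r-\mu_W+5\big(k-w(W)\big).
\]
Since $|r-\mu_W|\le1$ and $k-w(W)$ is an integer, $w(W)=k$. Theorem \ref{T2} is
proved. \qed

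\begin{thebibliography}{99}

\bibitem{bc} D.T. Bishop and C. Cannings, Models of animal conflict.
{\it Adv. Appl. Probab.} {\bf 8} (1976), 616--621.

\bibitem{bsu} I.M. Bomze, W. Schachinger and R. Ullrich, The complexity of
simple models: a study of worst and typical hard cases for the standard
quadratic optimization problem. {\it Math. Oper. Res.} {\bf 43} (2018),
651--674.

\bibitem{b} M. Bramson, A positive recurrent reflecting Brownian motion with
divergent fluid path. {\it Ann. Appl. Probab.} {\bf 21} (2011), 951--986.

\bibitem{bdh} M. Bramson, J.G. Dai and J.M. Harrison, Positive recurrence of
reflecting Brownian motion in three dimensions. {\it Ann. Appl. Probab.}
{\bf 20} (2010), 753--783.

\bibitem{c} M. Cottrell, Mathematical analysis of a neural network with
inhibitory coupling. {\it Stochastic Process. Appl.} {\bf 40} (1992), 103--126.

\bibitem{ct} M. Cottrell and T.S. Turova, Use of an hourglass model in neuronal
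coding. {\it J. Appl. Probab.} {\bf 37} (2000), 168--186; arXiv:math/0703010.

\bibitem{cm} C. Curto and K. Morrison, Pattern completion in symmetric
threshold-linear networks. {\it Neural Comput.} {\bf 28} (2016), 2825--2852.

\bibitem{d} J.G. Dai, On positive Harris recurrence of multiclass queueing
networks: a unified approach via fluid limit models. {\it Ann. Appl. Probab.}
{\bf 5} (1995), 49--77.

\bibitem{gh} A. Gaunersdorfer and J. Hofbauer, Fictitious play, Shapley
polygons, and the replicator equation. {\it Games Econom. Behav.} {\bf 11}
(1995), 279--303.

\bibitem{hp} W.E. Hong and R.L. Pego, Exclusion and multiplicity for stable
communities in Lotka--Volterra systems. arXiv:2102.00611 (2021).

\bibitem{kmr} F.I. Karpelevich, V.A. Malyshev and A.N. Rybko, Stochastic
evolution of neural networks. {\it Markov Process. Related Fields} {\bf 1}
(1995), 141--161.

\bibitem{mt} S.P. Meyn and R.L. Tweedie, {\it Markov Chains and Stochastic
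Stability.} Springer, 1993.

\bibitem{p} T. Prasolov, Stochastic stability of a system of perfect
integrate-and-fire inhibitory neurons. arXiv:1809.08878 (2018).

\bibitem{rs} A.N. Rybko and A.L. Stolyar, Ergodicity of stochastic processes
describing the operation of open queueing networks. {\it Problems Inform.
Transmission} {\bf 28} (1992), 199--220.

\end{thebibliography}

\end{document}
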